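\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\title[$R$-equivalence for non-reductive groups]
{Finiteness of $R$-equivalence for non-reductive groups over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
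	We show that every affine algebraic group over a global function field
	has only finitely many $R$-equivalence classes of rational points,
	extending Gille's theorem for reductive groups.
	This rests on a structure theorem over any field $K$ with $[K : K^{p}] = p$:
	after relative perfection,
	a unirational group modulo its split unipotent radical
	is the quotient of a reductive group by a quasi-trivial torus.
	As a second application,
	we determine which connected algebraic groups
	over a global function field are of Hilbert type.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Background}

Let $X$ be a scheme of finite type over a field $K$.
A \emph{rational curve} in $X$ is a morphism $W \to X$
from a non-empty open subscheme $W \subset \A^{1}_{K}$.
Manin's \emph{$R$-equivalence} is the smallest equivalence relation on $X(K)$
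for which the image of $W(K)$ lies in one class for every rational curve.
If $G$ is a group scheme,
the class of the identity is a normal subgroup $RG(K)$,
and the set of classes $G(K) / R$ is the quotient group.

Colliot-Th\'el\`ene and Sansuc \cite{CTS77} computed this group for tori
and showed that it is finite when $K$ is finitely generated.
Their work led to the following problem:

\begin{question} \label{q:main}
	Let $G$ be a connected linear algebraic group
	over a finitely generated field $K$.
	Is $G(K) / R$ finite?
\end{question}

Gille \cite{Gil97} proved that the answer is yes
if $K$ is a global field and $G$ is reductive.
For computations of the group in this case, see \cite{CT08} and \cite{Tha20}.
The question is usually discussed only for reductive groups.
In characteristic zero nothing is lost by this,
since $G$ is the product of a reductive group and an affine space as a variety.

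Over a global function field, there are many more groups.
Conrad \cite{Con12} extended the finiteness of class numbers,
Tate-Shafarevich sets and Tamagawa numbers to all of them.
For $R$-equivalence, two new obstacles appear.
First, $G$ may have no non-constant rational curve at all.
Question \ref{q:main} then asks whether $G(K)$ itself is finite,
which is a question of Oesterl\'e \cite[Chapter VI]{Oes84}.
Second, a rational curve in a quotient $G / U$ need not lift to $G$
when $U$ is a wound unipotent group,
that is, one containing no $\Ga$.
Thus the usual d\'evissage along the unipotent radical is not available.

The first obstacle has been studied recently.
Overkamp and Suzuki \cite{OS26} answered Oesterl\'e's question for commutative groups.
They also classified commutative wound unirational groups
up to relative perfection when $[K : K^{p}] = p$,
a description taken up by Overkamp and Vanni \cite{OV26}.
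Rosengarten announced an answer to Oesterl\'e's question
for arbitrary linear groups \cite{Ros23b}.
He also showed in \cite{Ros23a} that unirationality of groups
descends along separable extensions,
and that wound unirational unipotent groups are commutative when $[K : K^{p}] = p$.
Lourdeaux and Zidani \cite{LZ26} extended Serre's Conjecture I to unirational groups.
These results do not bound $G(K) / R$ for unirational $G$,
and we know of no earlier answer to Question \ref{q:main}
for general groups over global function fields.

\subsection{Main results}

Our main theorem completes the global field case of Question \ref{q:main}:

\begin{theorem} \label{t:main}
	Let $G$ be a group scheme of finite type over a global field $K$.
	\begin{enumerate}
		\item \label{i:affine}
			If $G$ is affine, then $G(K) / R$ is finite.
		\item \label{i:general}
			In general, $G(K) / R$ is finitely generated.
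	\end{enumerate}
\end{theorem}

Statement \eqref{i:affine} is Theorem \ref{t:finite}
and Statement \eqref{i:general} is Theorem \ref{t:fg}.
There is no restriction on the characteristic.
We make no claim about finitely generated fields of higher dimension.

The theorem is reduced to Gille's by a result that involves no arithmetic.
Let $\Omega$ be a separable closure of $K$.
Write $G_{\spl}$ for the largest split unipotent
smooth connected normal subgroup of $G$,
and $X^{\RP}$ for Kato's relative perfection of $X$ (Section \ref{s:review}),
which has the same $\Omega$-points as $X$.

\begin{theorem}[{Theorem \ref{t:cover}}] \label{t:introcover}
	Let $K$ be a field of characteristic $p > 0$ with $[K : K^{p}] = p$.
	Let $G$ be a connected linear group over $K$ that is unirational over $\Omega$.
	Then there are a reductive group $H$, a quasi-trivial torus $Q$
	and homomorphisms $Q \to H$ and $H^{\RP} \to (G / G_{\spl})^{\RP}$ over $K$
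	such that the sequence
		\[
			1 \to Q(\Omega) \to H(\Omega) \to (G / G_{\spl})(\Omega) \to 1
		\]
	is a central extension.
	They induce an isomorphism $H(K) / R \cong G(K) / R$.
\end{theorem}

Relative perfection cannot be omitted here,
since a quotient of a reductive group is reductive.
For instance, $H$ is a torus when $G$ is unipotent.
From the theorem we obtain a formula for $G(K) / R$ by a flasque torus
when $G$ is solvable and unirational (Proposition \ref{p:formula})
and a finiteness criterion over local fields (Proposition \ref{p:local}).

Reductive groups over Hilbertian fields are of Hilbert type by \cite[Section 7]{CTS87},
and so are all connected linear groups over perfect Hilbertian fields by \cite{BFP14}.
Theorem \ref{t:introcover} lets us treat global function fields:

\begin{theorem}[{Theorem \ref{t:hilbert}}] \label{t:introhilbert}
	A smooth connected algebraic group over a global function field
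	is of Hilbert type if and only if it is unirational.
\end{theorem}

\subsection{Outline of proof}

The scheme $X^{\RP}$ is a limit of Weil restrictions of $X$ along Frobenius.
Such a restriction turns a rational curve into an open subscheme of an affine space.
Hence $X(K) / R$ depends only on $X^{\RP}$ (Proposition \ref{p:invariance}).
Moreover, any Galois-equivariant homomorphism between groups of $\Omega$-points
that is first-order definable
comes from the relative perfections (Proposition \ref{p:definable}).
We may therefore argue with the abstract group $G(\Omega)$.

For commutative unirational groups without $\Ga$,
the classification in \cite{OS26} gives
$G(\Omega) \cong M \otimes \Omega^{\times}$
for a finitely generated Galois module $M$ (Proposition \ref{p:commutative}).
A commutator argument reduces Cartan subgroups to the commutative case
(Proposition \ref{p:nilpotent}).
It also recovers what we need of Rosengarten's results mentioned above.

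The rest of $G(\Omega)$ is the image of a Chevalley group (Proposition \ref{p:ss}).
For pseudo-reductive $G$, this follows from the classification in \cite{CGP15}.
In general, the Chevalley group has to be lifted through a wound radical.
The obstruction is a Steinberg symbol,
and it vanishes because $[K : K^{p}] = p$ (Proposition \ref{p:steinberg}).

At this point $G$ looks like a reductive group
whose module of cocharacters is allowed to have $p$-torsion.
The group $H$ is obtained by resolving this torsion,
in the manner of $z$-extensions (\cite{MS82}, \cite{Bor98}, \cite{CT08}).

\subsection{Conventions}

A linear group is a smooth affine group scheme.
Reductive groups are connected.
The unipotent radical of $G$ means
its largest smooth connected unipotent normal $K$-subgroup.
A torus is quasi-trivial if its cocharacter lattice is a permutation module.
We set $\Gamma = \Gal(\Omega / K)$.

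%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Review of relative perfection and unirational subgroups}
\label{s:review}

Unless stated otherwise, $K$ is from now on
a field of characteristic $p > 0$ with $[K : K^{p}] = p$.
Global and local function fields are examples.
The letter $q$ denotes a power of $p$.
Fix $t \in K \setminus K^{p}$.
A field extension $F / K$ is \emph{relatively perfect}
if $1, t, \dots, t^{p - 1}$ is a basis of $F$ over $F^{p}$.
Separable algebraic extensions of such an $F$ are again relatively perfect.

Let $X$ be a smooth quasi-affine $K$-scheme
and $X^{(1 / q)}$ its Weil restriction along the $q$-th power map of $K$.
We refer to \cite[Section 1]{Kat86} and \cite[Section A.5]{CGP15} for the following.
The scheme $X^{(1 / q)}$ is smooth, and geometrically connected if $X$ is.
The functor $X \mapsto X^{(1 / q)}$ preserves products, open immersions
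and smooth morphisms, and commutes with base change to $\Omega$.
There is a natural morphism $X^{(1 / q)} \to X$.
For $X = \A^{1}$, it is
	\begin{equation} \label{e:line}
		\A^{q} \to \A^{1},
		\qquad
		(x_{0}, \dots, x_{q - 1}) \mapsto \sum_{i} t^{i} x_{i}^{q}.
	\end{equation}
It is bijective on $F$-points for every relatively perfect $F / K$,
and we use it to identify $X^{(1 / q)}(F)$ with $X(F)$.
The relative perfection $X^{\RP}$ is the inverse limit of the $X^{(1 / q)}$.
Its morphisms can be described on points:

\begin{definition}
	Let $X$ and $Y$ be smooth quasi-affine $K$-schemes.
	An \emph{RP map} $X \to Y$ is a map $X(\Omega) \to Y(\Omega)$
	induced by a $K$-morphism $X^{(1 / q)} \to Y$ for some $q$.
	An \emph{RP homomorphism} of linear groups is
	an RP map that is a group homomorphism.
\end{definition}

For a given $q$, the morphism is unique,
since $\Omega$-points are dense in a smooth scheme.
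RP maps are closed under composition
and are the same as morphisms $X^{\RP} \to Y^{\RP}$.
We also use this notion over $\Omega$.

If $X$ is geometrically connected,
let $F_{X}$ be the union of the function fields of the $X^{(1 / q)}$.
It is separable over $K$, and $F_{X} = F_{X}^{p}(t)$ by \eqref{e:line}.
So it is relatively perfect.
Let $\eta_{X} \in X(F_{X})$ be the tautological point.

We will use Ershov's theorem (see \cite{Del98}):
\emph{any $K$-embedding between separably closed
relatively perfect extensions of $K$ is elementary.}
The word ``definable'' will mean
first-order definable in the field $\Omega$ with parameters.
An RP map is definable, by a formula that describes it over every such extension.

Now let $G$ be a connected linear group over $K$.
Let $G^{\uni}$ be the Zariski closure of $RG(\Omega)$.
It is a smooth connected normal subgroup, and it descends to $K$.
It is the image of a product of finitely many rational curves over $\Omega$
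and their inverses (\cite[Proposition 2.2]{Bor91}).
Hence it is the largest subgroup that is unirational over $\Omega$.
Every rational curve through the identity lies in it, so
	\begin{equation} \label{e:uni}
		RG(K) = RG^{\uni}(K).
	\end{equation}

The unipotent radical of $G / G_{\spl}$ is wound,
and stays so over $\Omega$ (\cite[Section B.3]{CGP15}).
Torsors under split unipotent groups over affine schemes are trivial.
Therefore
	\begin{equation} \label{e:split}
		G \cong (G / G_{\spl}) \times \A^{n}
	\end{equation}
as schemes over $G / G_{\spl}$.
In particular, $G(K) / R \isomto (G / G_{\spl})(K) / R$,
and $G^{\uni}$ is the inverse image of $(G / G_{\spl})^{\uni}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{General results on RP maps}

An RP map does not send rational curves to rational curves.
It nevertheless respects $R$-equivalence:

\begin{proposition} \label{p:invariance}
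	An RP map $X \to Y$ induces a map $X(K) / R \to Y(K) / R$.
\end{proposition}

\begin{proof}
	Represent it by a morphism $X^{(1 / q)} \to Y$.
	A rational curve $W \to X$ gives a morphism
	$W^{(1 / q)} \to X^{(1 / q)} \to Y$.
	The scheme $W^{(1 / q)}$ is open in $\A^{q}$,
	and $W^{(1 / q)}(K) = W(K)$.
	Any two of its $K$-points lie on a line.
\end{proof}

The next criterion is a standard type of statement
in the model theory of separably closed fields (compare \cite{BD02}).
It will be our source of RP homomorphisms:

\begin{proposition} \label{p:definable}
	Let $G$ and $G'$ be connected linear groups over $K$.
	Any definable $\Gamma$-equivariant homomorphism
	$\varphi \colon G(\Omega) \to G'(\Omega)$ is an RP homomorphism.
\end{proposition}

\begin{proof}
	By Galois descent, we may assume that $K = \Omega$.
	Let $F = F_{G}$, with separable closure $F_{s}$.
	By Ershov's theorem, the formula for $\varphi$ defines
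	a map $G(F_{s}) \to G'(F_{s})$.
	This map commutes with $\Gal(F_{s} / F)$,
	so $\varphi(\eta_{G}) \in G'(F)$.
	This point spreads out to a morphism $f \colon V \to G'$
	on a dense open subscheme $V$ of some $G^{(1 / q)}$.

	Consider the dense open subschemes $V' \subset G^{(1 / q')}$ lying over $V$,
	for all $q' \ge q$.
	We claim that $f = \varphi$ on $V'(\Omega)$ for one of them.
	If not, the sets $\{x \in V'(\Omega) \mid f(x) \ne \varphi(x)\}$
	form a directed family of non-empty definable sets.
	By compactness, they have a common point $x \in G(\Omega')$
	in an elementary extension $\Omega'$ of $\Omega$.
	This point is generic in every $G^{(1 / q')}$.
	So it gives an embedding $F \to \Omega'$ sending $\eta_{G}$ to $x$.
	Any extension $F_{s} \to \Omega'$ of it is elementary.
	Hence $f(x) = \varphi(x)$, a contradiction.

	The translates $g V'$ with $g \in G(\Omega)$ cover $G^{(1 / q')}$.
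	On $g V'$, the morphism $x \mapsto \varphi(g) f(g^{-1} x)$
	agrees with $\varphi$ on $\Omega$-points.
	These morphisms therefore glue.
\end{proof}

We need rational parametrizations of reductive groups
that survive Weil restriction:

\begin{proposition} \label{p:param}
	Let $H$ be a reductive group over $K$.
	For every $q$, there is a smooth morphism to $H^{(1 / q)}$
	from a non-empty open subscheme of an affine space
	whose non-empty fibers are geometrically irreducible.
\end{proposition}

\begin{proof}
	For $q = 1$, this is the construction of \cite[Section 7]{CTS87}.
	The variety of maximal tori of $H$ is rational
	(\cite[XIV, Th\'eor\`eme 6.1]{SGA3}),
	and $H$ is birational to the universal torus over it.
	Write the generic torus as the quotient of a quasi-trivial torus by a subtorus.
	Spreading out gives the required morphism $Z \to H$.

	In general, take $Z^{(1 / q)} \to H^{(1 / q)}$.
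	Its fiber over an algebraically closed field $E$ is
	the Weil restriction of a smooth scheme over $E[\epsilon] / (\epsilon^{q})$
	whose special fiber is a geometric fiber of $Z \to H$.
	Such a restriction is an iterated affine bundle over the special fiber.
\end{proof}

With this, we can compare the $R$-equivalence classes
of the groups in Theorem \ref{t:introcover}:

\begin{proposition} \label{p:transfer}
	Let $G$ be a connected linear group, $H$ a reductive group
	and $Q$ a quasi-trivial torus over $K$.
	Let $Q \to H$ be a homomorphism and $\Phi \colon H \to G$ an RP homomorphism
	such that
		\begin{equation} \label{e:z}
			1 \to Q(\Omega) \to H(\Omega) \to G(\Omega) \to 1
		\end{equation}
	is exact.
	\begin{enumerate}
		\item \label{i:dense}
			For every $q$, the group $G^{(1 / q)}$ is unirational over $K$.
		\item \label{i:section}
			For some $q$, there are a dense open subscheme $V \subset G^{(1 / q)}$
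			and a $K$-morphism $s \colon V \to H$
			with $\Phi(s(x)) = x$ for all $x \in V(\Omega)$.
		\item \label{i:iso}
			The map $\Phi$ induces an isomorphism $H(K) / R \isomto G(K) / R$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	\eqref{i:dense}
	For large $q'$, the map $\Phi$ is given by a morphism $H^{(1 / q')} \to G^{(1 / q)}$.
	It is surjective on $\Omega$-points and hence dominant.
	Now use Proposition \ref{p:param}.

	\eqref{i:section}
	By Ershov's theorem, \eqref{e:z} remains exact over a separable closure of $F_{G}$.
	As $H^{1}(F_{G}, Q) = 0$, the point $\eta_{G}$ lifts to $H(F_{G})$.
	Spread out the lift to $s \colon V \to H$.
	The RP map $\Phi \circ s$ and the natural map $V \to G$ agree at $\eta_{G}$,
	so they are equal.

	\eqref{i:iso}
	The map exists by Proposition \ref{p:invariance}.
	Since $H^{1}(K, Q) = 0$, the map $H(K) \to G(K)$ is surjective.
	Its kernel is the image of $Q(K)$, which lies in $RH(K)$.
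	It remains to show that two $K$-points $x, y$
	on a rational curve $\gamma \colon W \to G$ have $R$-equivalent lifts.
	By \eqref{i:dense}, there is $g \in G(K)$ with $g x, g y \in V(K)$.
	Choose $h \in H(K)$ above $g$.
	Then
		\[
			w \mapsto h^{-1} s \bigl( g \, \gamma^{(1 / q)}(w) \bigr)
		\]
	is a morphism to $H$ from an open subscheme of $W^{(1 / q)} \subset \A^{q}$.
	Its values at $K$-points include a lift of $x$ and a lift of $y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nilpotent groups: the commutative case}

Set $\nu_{n} = (\Res_{K^{1 / p^{n}} / K} \Gm) / \Gm$.
The $p^{n}$-th power map identifies $\nu_{n}(\Omega)$ with
$\Omega^{\times} / (\Omega^{\times})^{p^{n}}$,
and the projection from $\Omega^{\times}$ is an RP homomorphism $\Gm \to \nu_{n}$.
We use the following results of Overkamp and Suzuki:

\begin{proposition}[\cite{OS26}] \label{p:os}
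	Let $U$ be a connected commutative wound unipotent linear group over $K$.
	\begin{enumerate}
		\item \label{i:class}
			Over $\Omega$, the group $U^{\uni}$ is RP isomorphic to
			a finite product of groups $\nu_{n}$.
			The ring of RP endomorphisms of $\nu_{n}$ over $\Omega$ is $\Z / p^{n} \Z$.
		\item \label{i:quot}
			The group $U / U^{\uni}$ has no non-trivial unirational subgroup over $\Omega$.
		\item \label{i:oesterle}
			If $K$ is a global field, then $(U / U^{\uni})(K)$ is finite.
	\end{enumerate}
\end{proposition}

\begin{proof}
	\eqref{i:class}
	This is \cite[Theorem 1.3]{OS26} over $\Omega$.

	\eqref{i:quot}
	Work over $\Omega$.
	Let $D$ be the dual of $U$ in the sense of \cite[Section 2]{OS26}.
	By \cite[Proposition 10.4]{OS26}, the dual of $U^{\uni}$ is $\pi_{0}(D)$.
	This duality is exact on relatively perfect wound groups
	(see the proof of \cite[Proposition 6.1]{OS26}).
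	So $(U / U^{\uni})^{\RP}$ is the dual of the identity component of $D$.
	Thus $U / U^{\uni}$ is wound with connected dual,
	and \cite[Proposition 10.4]{OS26} applies again.

	\eqref{i:oesterle}
	By \eqref{i:quot} and \cite[Theorem 1.2 (1)]{OS26},
	the affine group $U / U^{\uni}$ has a N\'eron model of finite type
	over the proper smooth curve with function field $K$.
	Hence the coordinates of its $K$-points lie in a fixed Riemann-Roch space,
	which is a finite set.
	This consequence is recorded in \cite[Section 1.2]{OS26}.
\end{proof}

For a connected commutative linear group $C$ over $K$,
let $M(C)$ be the group of RP homomorphisms $\Gm \to C$ over $\Omega$.
It is a discrete $\Gamma$-module, functorial for RP homomorphisms.
It plays the role of the cocharacter lattice:

\begin{proposition} \label{p:commutative}
	Let $C$ be a connected commutative linear group over $K$
	such that $C_{\Omega}$ does not contain $\Ga$.
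	Let $T$ be its maximal torus.
	\begin{enumerate}
		\item \label{i:fg}
			The module $M(C)$ is an extension of a finite $p$-group
			by the cocharacter lattice $X_{\ast}(T)$.
		\item \label{i:eval}
			Evaluation gives an isomorphism
			$M(C) \otimes \Omega^{\times} \isomto C^{\uni}(\Omega)$.
		\item \label{i:fin}
			If $K$ is a global field, then $(C / C^{\uni})(K)$ is finite.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Over $\Omega$, the scheme $\Gm^{(1 / q)}$ is the complement in $\A^{q}$
	of the zero locus of the irreducible polynomial \eqref{e:line}.
	So its characters are the powers of that polynomial,
	which shows that $M(T) = X_{\ast}(T)$.
	Also, its Picard group is zero.
	Hence a commutative extension of $\Gm^{(1 / q)}$ by $T_{\Omega}$
	has a section preserving the identity,
	and this section is a homomorphism by Rosenlicht's lemma on units of a product.
	Setting $U = C / T$, we obtain an exact sequence
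		\[
			0 \to X_{\ast}(T) \to M(C) \to M(U) \to 0.
		\]

	The group $U$ is wound, since extensions of $\Ga$ by $T_{\Omega}$ split.
	We have $M(U) = M(U^{\uni})$ by Proposition \ref{p:invariance}.
	An element of $M(\nu_{n})$ kills $p^{n}$-th powers,
	so it factors through a definable endomorphism of $\nu_{n}(\Omega)$.
	By Propositions \ref{p:definable} and \ref{p:os} \eqref{i:class},
	it follows that $M(\nu_{n}) \cong \Z / p^{n} \Z$, generated by the projection.
	Therefore $M(U)$ is a finite $p$-group and
	$M(U) \otimes \Omega^{\times} \isomto U^{\uni}(\Omega)$.
	This proves \eqref{i:fg}.

	Let $A \subset C$ be the inverse image of $U^{\uni}$.
	It contains $C^{\uni}$.
	Evaluation maps the exact sequence
		\[
			X_{\ast}(T) \otimes \Omega^{\times}
			\to M(C) \otimes \Omega^{\times}
			\to M(U) \otimes \Omega^{\times}
			\to 0
		\]
	to the exact sequence $0 \to T(\Omega) \to A(\Omega) \to U^{\uni}(\Omega) \to 0$.
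	The outer maps are bijective, hence so is the middle one.
	In particular, $A(\Omega) \subset RC(\Omega)$ by Proposition \ref{p:invariance},
	and so $A = C^{\uni}$.
	This proves \eqref{i:eval}.
	As $C / C^{\uni} = U / U^{\uni}$,
	Statement \eqref{i:fin} is Proposition \ref{p:os} \eqref{i:oesterle}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nilpotent groups: d\'evissage}

A quotient of a group without rational curves may well be unirational.
To pass to non-commutative groups,
we therefore use only quotients that are detected by commutators:

\begin{proposition} \label{p:nilpotent}
	Let $C$ be a connected nilpotent linear group over $K$
	such that $C_{\Omega}$ does not contain $\Ga$.
	Then $C^{\uni}$ is commutative.
	If $K$ is a global field, then $(C / C^{\uni})(K)$ is finite.
\end{proposition}

\begin{proof}
	We use induction on $\dim C$.
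	By Proposition \ref{p:commutative}, we may assume that $C$ is not commutative.
	Let $Z$ be the last non-trivial term of its lower central series
	and $B$ the preceding term, so that $Z = [C, B]$.
	Both are smooth and connected.
	The group $Z$ is central, unipotent and wound.

	Let $N$ be the Zariski closure of the centralizer of $B(\Omega)$ in $C(\Omega)$.
	It is a smooth normal $K$-subgroup different from $C$,
	and $N(\Omega)$ is that centralizer.
	Set $C' = C / N$.
	For $b \in B(\Omega)$, the map $x \mapsto [x, b]$ induces a homomorphism
		\[
			\chi_{b} \colon C'_{\Omega} \to Z_{\Omega},
		\]
	which depends multiplicatively on $b$.
	The $\chi_{b}$ are jointly injective on $C'(\Omega)$.
	So $C'$ is commutative, unipotent and wound.

	We show that $(C')^{\uni} = 1$.
	By Proposition \ref{p:commutative},
	a homomorphism $(C')^{\uni}_{\Omega} \to Z_{\Omega}$ is determined by
	the induced map $M(C') \to M(Z)$ of finite groups.
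	Hence the elements $b$ for which $\chi_{b}$ is trivial on $(C')^{\uni}$
	form a subgroup of finite index in $B(\Omega)$.
	This subgroup is Zariski dense, as $B$ is connected.
	An element of $C(\Omega)$ above $(C')^{\uni}(\Omega)$ commutes with it,
	hence with all of $B(\Omega)$, and so lies in $N(\Omega)$.

	Consequently every rational curve through the identity of $C_{\Omega}$
	lies in the identity component $N^{0}$, and $C^{\uni} = (N^{0})^{\uni}$.
	This group is commutative by induction.
	Suppose that $K$ is global.
	Then $(N^{0} / C^{\uni})(K)$ is finite by induction,
	and $C'(K)$ is finite by Proposition \ref{p:commutative} \eqref{i:fin}.
	As $N / N^{0}$ is finite, so is $(C / C^{\uni})(K)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The semisimple part}

In this section, we find a Chevalley group inside $G(\Omega)$, up to its center.
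We begin with a splitting result for abstract groups:

\begin{proposition} \label{p:steinberg}
	Let $G_{1}$ be a simply connected semisimple group over $\Omega$.
	Any central extension of $G_{1}(\Omega)$
	by an abelian group $Z$ killed by a power of $p$
	has a unique splitting.
\end{proposition}

\begin{proof}
	We first recall why $K_{2}(\Omega)$ is $p$-divisible.
	Consider a symbol $\{a, b\}$ with $a \notin \Omega^{p}$.
	Then $b$ is a polynomial in $a$ of degree less than $p$
	over the separably closed field $\Omega^{p}$.
	So it is a product of a $p$-th power, a power of $a$
	and elements $1 - d^{p} a$ with $d \in \Omega^{\times}$.
	Now $\{a, a\} = p \{a, -1\}$ and
	$\{a, 1 - d^{p} a\} = - p \{d, 1 - d^{p} a\}$.

	The group $G_{1}(\Omega)$ is perfect.
	This gives the uniqueness and reduces the existence to almost simple $G_{1}$.
	By Steinberg's theorem (\cite[Section 7]{Ste68}, \cite[Section 5]{Mat69}),
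	the kernel of its universal central extension is generated by the elements
		\[
			c(a, b) = h(a) h(b) h(a b)^{-1},
			\qquad a, b \in \Omega^{\times},
		\]
	where $h$ is the standard lift of the coroot of a long root.
	They satisfy $c(a, 1) = c(1, a) = 1$ and
		\begin{gather}
			c(a, b) c(a b, d) = c(a, b d) c(b, d),
			\qquad
			c(a, b) = c(b^{-1}, a), \label{e:st1} \\
			c(a, b) = c(a, - a b),
			\qquad
			c(a, b) = c(a, (1 - a) b) \quad (a \ne 1), \label{e:st2} \\
			c(a, b^{2}) = [h(a), h(b)]. \label{e:st3}
		\end{gather}
	Denote their images in $Z$ by the same letters.
	We must show that these are trivial.

	By \eqref{e:st3}, the map $(a, b) \mapsto c(a, b^{2})$ is bimultiplicative.
	It kills $(a, 1 - a)$ by \eqref{e:st2}.
	So it factors through $K_{2}(\Omega)$ and is trivial.
	If $p$ is odd, every element of $\Omega$ is a square and we are done.

	Let $p = 2$.
	By \eqref{e:st1} and the previous paragraph,
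	$c(a, b)$ depends only on $a$ and $b$ modulo squares.
	We may assume that $a$ is not a square, and write $b = x^{2} + y^{2} a$.
	If $x y = 0$, then $c(a, b)$ is $c(a, 1)$ or $c(a, -a)$.
	Otherwise it is $c(a', 1 - a')$ with $a' = a y^{2} / x^{2}$.
	All three are trivial by \eqref{e:st2}.
\end{proof}

For a semisimple group $G_{1}$ with maximal torus $T_{1}$,
let $T_{1}^{\ad}$ be the image of $T_{1}$ in the adjoint group.
It acts on $G_{1}$ by conjugation.

\begin{proposition} \label{p:ss}
	Let $G$ be a connected linear group over $K$ with wound unipotent radical.
	Then there are a Cartan subgroup $C \subset G$ with no $\Ga$ in $C_{\Omega}$,
	a simply connected semisimple $K$-group $G_{1}$ (possibly trivial)
	with a maximal torus $T_{1}$,
	and RP homomorphisms
		\[
			\rho \colon G_{1} \to G,
			\qquad
			\alpha \colon C \to T_{1}^{\ad}
		\]
	with the following properties:
	\begin{enumerate}
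		\item \label{i:gen}
			$G(\Omega) = \rho(G_{1}(\Omega)) \, C(\Omega)$.
		\item \label{i:int}
			$\rho^{-1}(C(\Omega)) = T_{1}(\Omega)$,
			and $\alpha \circ \rho$ is the natural map on this group.
		\item \label{i:conj}
			$c \rho(g) c^{-1} = \rho(\alpha(c) \cdot g)$
			for $c \in C(\Omega)$ and $g \in G_{1}(\Omega)$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Pseudo-reductive case:
	Assume that the unipotent radical is trivial.
	If $G$ is commutative, take $C = G$ and $G_{1} = 1$.
	Otherwise, since $[K : K^{p}] = p$,
	the classification \cite[Theorems 5.1.1 and 10.2.1]{CGP15}
	(summarized in \cite[Section 2.3]{Con12}) gives a presentation
		\[
			G = (\mathcal{G} \rtimes C) / \mathcal{C},
			\qquad
			\mathcal{G} = \prod_{i} \Res_{K_{i} / K} G'_{i}.
		\]
	Here $K_{i} / K$ is a finite extension,
	and $G'_{i}$ is simply connected semisimple, basic exotic or basic non-reduced.
	The group $\mathcal{C}$ is a Cartan subgroup of $\mathcal{G}$,
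	embedded antidiagonally through a homomorphism $\mathcal{C} \to C$.
	The group $C$ is commutative and pseudo-reductive
	and is a Cartan subgroup of $G$.
	It acts on $\mathcal{G}$ through automorphisms of the $G'_{i}$.
	This action fixes $\mathcal{C}$ pointwise
	and is compatible with conjugation by $\mathcal{C}$.
	(The non-reduced factors are direct factors of $G$,
	and we include their Cartan subgroups in $C$.)

	A basic exotic $G'_{i}$ has a canonical simply connected semisimple quotient.
	A basic non-reduced $G'_{i}$ has a canonical quotient
	that is the Weil restriction from $K_{i}^{1 / 2}$ of such a group.
	In both cases, the quotient map is bijective on points
	over a separable closure of $K_{i}$
	(\cite[Sections 7.3 and 9.9]{CGP15}, \cite[Section 2.3]{Con12}).
	Next, any finite extension of $K$ has the form $L^{1 / q}$ with $L / K$ separable.
	The Weil restriction to $L$ of a simply connected semisimple group over $L^{1 / q}$
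	is $J^{(1 / q)}$,
	where $J$ is that group transported to $L$ by the $q$-th power map.
	Composing with the maps $J^{(1 / q)} \to J$, we obtain a homomorphism
		\[
			\theta \colon \mathcal{G} \to G_{1} := \prod_{i} \Res_{L_{i} / K} J_{i}
		\]
	to a simply connected semisimple group that is bijective on $\Omega$-points.

	The image $T_{1} = \theta(\mathcal{C})$ is a maximal torus.
	The inverse image of $T_{1}(\Omega)$ in $\mathcal{G}(\Omega)$ is commutative
	and contains $\mathcal{C}(\Omega)$, so it equals $\mathcal{C}(\Omega)$.
	As $\theta$ is canonical, an element $c \in C(\Omega)$ induces
	an automorphism of $G_{1, \Omega}$ fixing $T_{1}$ pointwise.
	This automorphism is given by a unique $\alpha(c) \in T_{1}^{\ad}(\Omega)$.
	Let $\rho$ be $\theta^{-1}$ followed by $\mathcal{G}(\Omega) \to G(\Omega)$.
	Both $\alpha$ and $\rho$ are RP homomorphisms by Proposition \ref{p:definable}.
	Since $\mathcal{C}$ is smooth, we have
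	$G(\Omega) = (G_{1}(\Omega) \rtimes C(\Omega)) / T_{1}(\Omega)$.
	Properties \eqref{i:gen}--\eqref{i:conj} follow.

	General case:
	Let $U$ be the unipotent radical.
	Apply the first case to $\bar{G} = G / U$,
	obtaining $\bar{C}$, $G_{1}$, $T_{1}$, $\bar{\rho}$ and $\bar{\alpha}$.
	Let $C$ be the inverse image of $\bar{C}$,
	let $T$ be a maximal torus of $C$,
	and let $\alpha$ be the composite of $C \to \bar{C}$ and $\bar{\alpha}$.
	A torus acts trivially on a wound group (\cite[Proposition B.4.4]{CGP15}),
	so $T$ centralizes $U$.
	Hence $C$ is the Cartan subgroup attached to $T$.
	It contains no $\Ga$ over $\Omega$, since neither $U$ nor $\bar{C}$ does.

	Let $E$ be the centralizer of $U(\Omega)$ in $G(\Omega)$
	and $\bar{E}$ its image in $\bar{G}(\Omega)$.
	These are normal subgroups, and $T(\Omega) \subset E$.
	We claim that the normal subgroup $N = \bar{\rho}^{-1}(\bar{E})$
	is all of $G_{1}(\Omega)$.
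	It contains $(\alpha(\tau) \cdot g) g^{-1}$
	for all $\tau \in T(\Omega)$ and $g \in G_{1}(\Omega)$.
	Suppose that it does not contain $J(\Omega)$
	for some almost simple factor $J$ of $G_{1, \Omega}$.
	Then $N \cap J(\Omega)$ is central.
	So $g \mapsto (\alpha(\tau) \cdot g) g^{-1}$ is a homomorphism
	from the perfect group $J(\Omega)$ to its center, and is trivial.
	Thus $\bar{\rho}(J(\Omega))$ centralizes the image of $T$
	and lies in $\bar{C}(\Omega)$.
	This contradicts \eqref{i:int} for $\bar{G}$ and proves the claim.

	Therefore $E \times_{\bar{G}(\Omega)} G_{1}(\Omega)$ is
	a central extension of $G_{1}(\Omega)$ by $E \cap U(\Omega)$.
	By Proposition \ref{p:steinberg},
	$\bar{\rho}$ lifts to a unique homomorphism $\rho \colon G_{1}(\Omega) \to E$.
	By uniqueness, $\rho$ is $\Gamma$-equivariant and satisfies \eqref{i:conj}.
	Properties \eqref{i:gen} and \eqref{i:int} follow from those for $\bar{G}$,
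	as $U \subset C$.

	By the Bruhat decomposition, every element of $G_{1}(\Omega)$ is
	a product of a bounded number of root elements,
	and each root element is a commutator.
	Also, $\rho([g, g']) = [e, e']$
	for any $e, e' \in E$ above $\bar{\rho}(g), \bar{\rho}(g')$.
	Hence $\rho$ is definable, and Proposition \ref{p:definable} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of reductive covers}

We now assemble the group $H$ of Theorem \ref{t:introcover}.
The following fact about Galois modules is well known (compare \cite[Section 3]{MS82}):

\begin{proposition} \label{p:lattice}
	For any finitely generated discrete $\Gamma$-module $\pi$,
	there is an exact sequence $0 \to Y_{Q} \to Y \to \pi \to 0$
	in which $Y$ is a lattice and $Y_{Q}$ is a permutation lattice.
\end{proposition}

\begin{proof}
	Write $\pi = Y_{0} / Y_{1}$ with lattices $Y_{1} \subset Y_{0}$.
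	Choose a surjection from a permutation lattice onto the dual of $Y_{1}$.
	Its dual is an embedding of $Y_{1}$ into a permutation lattice $Y_{Q}$
	with torsion-free cokernel.
	Let $Y$ be the pushout of $Y_{0}$ and $Y_{Q}$ along $Y_{1}$.
\end{proof}

\begin{theorem} \label{t:cover}
	Let $G$ be a connected linear group over $K$ with $G = G^{\uni}$.
	Then there are a reductive group $H$, a quasi-trivial torus $Q$,
	a central homomorphism $Q \to H$
	and an RP homomorphism $\Phi \colon H \to G / G_{\spl}$ such that
		\[
			1 \to Q(\Omega) \to H(\Omega) \to (G / G_{\spl})(\Omega) \to 1
		\]
	is exact.
	We have $H(K) / R \cong G(K) / R$, and $G$ is unirational over $K$.
\end{theorem}

\begin{proof}
	By \eqref{e:split}, we may assume that $G_{\spl} = 1$.
	Take $C$, $G_{1}$, $T_{1}$, $\rho$ and $\alpha$ as in Proposition \ref{p:ss}.
	Over $\Omega$, the group $C$ is the centralizer of a cocharacter.
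	It is therefore a direct factor of an open subscheme of $G_{\Omega}$,
	namely the open cell (\cite[Proposition 2.1.8]{CGP15}).
	Hence $C = C^{\uni}$.
	By Propositions \ref{p:nilpotent} and \ref{p:commutative},
	$C$ is commutative and
		\[
			C(\Omega) = M \otimes \Omega^{\times},
			\qquad M = M(C).
		\]

	The maps $\rho$ and $\alpha$ induce maps
	$X_{\ast}(T_{1}) \to M \to X_{\ast}(T_{1}^{\ad})$
	whose composite is the natural injection.
	Apply Proposition \ref{p:lattice} to $\pi = M / X_{\ast}(T_{1})$,
	and set $Y_{H} = M \times_{\pi} Y$.
	There are exact sequences
		\begin{gather}
			0 \to X_{\ast}(T_{1}) \to Y_{H} \to Y \to 0, \label{e:first} \\
			0 \to Y_{Q} \to Y_{H} \to M \to 0. \label{e:second}
		\end{gather}
	By \eqref{e:first}, $Y_{H}$ is the cocharacter lattice
	of a torus $T_{H}$ containing $T_{1}$.
	The map $Y_{H} \to M \to X_{\ast}(T_{1}^{\ad})$ defines
	an action of $T_{H}$ on $G_{1}$ extending conjugation by $T_{1}$.
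	Define
		\[
			H = (G_{1} \rtimes T_{H}) / T_{1},
		\]
	where $T_{1}$ is embedded centrally by $x \mapsto (x^{-1}, x)$.
	This is a reductive group over $K$.
	Let $Q$ be the torus with cocharacter lattice $Y_{Q}$.
	It acts trivially on $G_{1}$, so the map $Q \to T_{H} \subset H$ is central.

	The torsion of $M$ is $p$-primary, while $\Omega^{\times}$ has no $p$-torsion.
	Hence tensoring \eqref{e:second} with $\Omega^{\times}$ gives an exact sequence
		\[
			1 \to Q(\Omega) \to T_{H}(\Omega) \stackrel{f}{\to} C(\Omega) \to 1,
		\]
	and $f = \rho$ on $T_{1}(\Omega)$.
	By Proposition \ref{p:ss} \eqref{i:conj},
	the formula $\Phi(g, y) = \rho(g) f(y)$ defines
	a homomorphism $H(\Omega) \to G(\Omega)$.
	It is definable and $\Gamma$-equivariant, hence an RP homomorphism.
	It is surjective by Proposition \ref{p:ss} \eqref{i:gen}.
	If $\Phi(g, y) = 1$, then $g \in T_{1}(\Omega)$
	by Proposition \ref{p:ss} \eqref{i:int}.
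	So the kernel of $\Phi$ is the kernel $Q(\Omega)$ of $f$.
	The remaining assertions follow from Proposition \ref{p:transfer}.
\end{proof}

Suppose in addition that $G$ is solvable.
Then the perfect group $\rho(G_{1}(\Omega))$ is trivial,
so $G_{1} = 1$ and $G / G_{\spl} = C$ is commutative.
In this case, the formula of Colliot-Th\'el\`ene and Sansuc for tori carries over:

\begin{proposition} \label{p:formula}
	Let $G$ be a unirational solvable linear group over $K$.
	Choose an exact sequence
		\[
			0 \to X_{\ast}(S) \to P \to M(G / G_{\spl}) \to 0
		\]
	with $P$ a permutation lattice and $S$ a torus,
	which stays exact on invariants under every open subgroup of $\Gamma$.
	Then $G(K) / R \cong H^{1}(K, S)$.
\end{proposition}

\begin{proof}
	The assumption says that $S$ is flasque.
	In the proof of Theorem \ref{t:cover}, we have $H = T_{H}$.
	Since $\Ext^{1}_{\Gamma}(P, Y_{Q}) = 0$,
	the map $P \to M$ lifts to $Y_{H}$ by \eqref{e:second}.
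	This gives an exact sequence
	$0 \to X_{\ast}(S) \to P \oplus Y_{Q} \to Y_{H} \to 0$,
	that is, a flasque resolution of $T_{H}$.
	Hence $T_{H}(K) / R \cong H^{1}(K, S)$ by \cite[Th\'eor\`eme 2]{CTS77}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finiteness of $R$-equivalence}

This section contains the proof of Theorem \ref{t:main}.
We first control the rational points outside $G^{\uni}$:

\begin{proposition} \label{p:index}
	Let $G$ be a connected linear group over a global function field $K$.
	Then $G^{\uni}(K)$ has finite index in $G(K)$.
\end{proposition}

\begin{proof}
	By \eqref{e:split}, we may assume that $G_{\spl} = 1$.
	By Proposition \ref{p:ss}, the subgroup $\rho(G_{1}(\Omega))$ is normal and
		\[
			G(\Omega) / \rho(G_{1}(\Omega))
			\cong
			C(\Omega) / \rho(T_{1}(\Omega)).
		\]
	The groups $G_{1}$ and $T_{1}$ are split over $\Omega$,
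	so $G_{1}(\Omega) / R$ and $T_{1}(\Omega) / R$ are trivial.
	Proposition \ref{p:invariance} then gives
	$\rho(G_{1}(\Omega)) \subset G^{\uni}(\Omega)$ and
	$\rho(T_{1}(\Omega)) \subset C^{\uni}(\Omega)$.
	We obtain a $\Gamma$-equivariant homomorphism
		\[
			G(\Omega) \to (C / C^{\uni})(\Omega)
		\]
	whose kernel $\rho(G_{1}(\Omega)) \, C^{\uni}(\Omega)$ lies in $G^{\uni}(\Omega)$.
	It sends $G(K)$ into $(C / C^{\uni})(K)$.
	Cartan subgroups are nilpotent,
	so this group is finite by Proposition \ref{p:nilpotent}.
\end{proof}

\begin{theorem} \label{t:finite}
	Let $G$ be an affine group scheme of finite type over a global field $K$.
	Then $G(K) / R$ is finite.
\end{theorem}

\begin{proof}
	The Zariski closure of $G(\Omega)$ is a smooth $K$-subgroup.
	It contains all $K$-points and all rational curves of $G$.
	Passing to its identity component,
	we may assume that $G$ is a connected linear group.

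	By Gille's theorem \cite{Gil97},
	$H(K) / R$ is finite for every reductive group $H$ over $K$.
	If $K$ is a number field, then $G / G_{\spl}$ is reductive
	and \eqref{e:split} still holds, so we are done.
	Let $K$ be a function field.
	By \eqref{e:uni} and Proposition \ref{p:index},
	$G^{\uni}(K) / R$ is a subgroup of finite index in $G(K) / R$.
	By Theorem \ref{t:cover}, it is isomorphic to $H(K) / R$ for a reductive $H$.
\end{proof}

\begin{theorem} \label{t:fg}
	Let $G$ be a group scheme of finite type over a global field $K$.
	Then $G(K) / R$ is finitely generated.
\end{theorem}

\begin{proof}
	As before, we may assume that $G$ is smooth and connected.
	There is a connected affine normal subgroup scheme $N$
	such that $A = G / N$ is an abelian variety
	(\cite[Section 9.2, Theorem 1]{BLR90}).
	Rational curves in $A$ are constant.
	Hence we have an exact sequence
		\[
			1 \to N(K) / R \to G(K) / R \to A(K).
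		\]
	The first group is finite by Theorem \ref{t:finite},
	and the last is finitely generated by the Mordell-Weil theorem.
\end{proof}

Over local fields, unirationality becomes necessary:

\begin{proposition} \label{p:local}
	Let $G$ be a connected linear group over a local field $K$ of characteristic $p$.
	Then $G(K) / R$ is finite if and only if $G$ is unirational.
\end{proposition}

\begin{proof}
	The set $G(K)$ is Zariski dense.
	So if $G(K) / R$ is finite, then $G = G^{\uni}$ by \eqref{e:uni},
	and $G$ is unirational by Theorem \ref{t:cover}.

	For the converse, the same theorem lets us assume that $G$ is reductive.
	Then $RG(K)$ is open by Proposition \ref{p:param}.
	Let $S$ be a maximal split torus and $L$ its centralizer.
	Every coset of $RG(K)$ meets the open cell,
	which is the product of $L$ and an affine space.
	Hence the compact group $L(K) / S(K)$ surjects onto the discrete group $G(K) / R$.
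\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Groups of Hilbert type}

A geometrically integral $K$-variety $X$ is of \emph{Hilbert type}
if $X(K) \setminus \bigcup_{i} f_{i}(Y_{i}(K))$ is Zariski dense
for any finite family of dominant, generically \'etale morphisms
$f_{i} \colon Y_{i} \to X$ of degree at least $2$ from integral varieties.
Over a Hilbertian field, such as a global field,
non-empty open subschemes of affine spaces are of Hilbert type.
The property passes from $X'$ to $X$ along any dominant morphism $X' \to X$
with geometrically irreducible generic fiber,
since the $f_{i}$ then remain integral over the generic point of $X'$.

\begin{proposition} \label{p:hilbert}
	Assume that $K$ is Hilbertian with $[K : K^{p}] = p$.
	Then every unirational linear group $G$ over $K$ is of Hilbert type.
\end{proposition}

\begin{proof}
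	It suffices to find a dominant morphism to $G$
	from an open subscheme of an affine space
	with geometrically irreducible generic fiber.
	By \eqref{e:split}, we may assume that $G_{\spl} = 1$.
	Take $H$, $Q$ and $\Phi$ as in Theorem \ref{t:cover},
	and represent $\Phi$ by a morphism $H^{(1 / q')} \to G$.
	By Proposition \ref{p:param}, it is enough to show that
	$K(G)$ is separably closed in the function field of $H^{(1 / q')}$.

	Take $s \colon V \to H$ with $V \subset G^{(1 / q)}$
	as in Proposition \ref{p:transfer} \eqref{i:section}.
	Multiplication gives a morphism
		\[
			V^{(1 / q')} \times Q^{(1 / q')} \to H^{(1 / q')}.
		\]
	Its image contains $\Phi^{-1}(V(\Omega))$,
	which is the set of $\Omega$-points of a dense open subscheme of $H^{(1 / q'')}$
	for large $q''$.
	So it is dominant.
	Its composite to $G$ is the first projection
	followed by the natural map $G^{(1 / q q')} \to G$.
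	Over an algebraic closure, this last map is
	an iterated affine bundle followed by a power of Frobenius.
	Thus $K(G)$ is separably closed
	in the function field of $V^{(1 / q')} \times Q^{(1 / q')}$,
	and hence in that of $H^{(1 / q')}$.
\end{proof}

Over global fields, Proposition \ref{p:index} gives the converse:

\begin{theorem} \label{t:hilbert}
	Let $G$ be a smooth connected algebraic group over a global function field $K$.
	Then $G$ is of Hilbert type if and only if it is unirational.
\end{theorem}

\begin{proof}
	Let $A = G / N$ be as in the proof of Theorem \ref{t:fg}.
	If $G$ is unirational, then $A = 0$ and Proposition \ref{p:hilbert} applies.

	Suppose that $G$ is of Hilbert type.
	Since $N$ is connected, so is $A$ of Hilbert type.
	For a prime $\ell \ne p$, the group $A(K)$ is covered by
	finitely many translates of $\ell A(K)$.
	Hence $A = 0$ and $G$ is linear.
	As $G(K)$ is Zariski dense, Proposition \ref{p:index} shows that $G = G^{\uni}$.
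	So $G$ is unirational by Theorem \ref{t:cover}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
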